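\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\glb}{\textsf{GLB}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\dem}{\mathsf{Dem}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\vbl}{\operatorname{vbl}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Bounds for Generalized Unrelated Machine Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{generalized load-balancing} (\glb), in which $n$ jobs are assigned to unrelated machines, each machine measures its load by a symmetric monotone inner norm, and a symmetric monotone outer norm of the loads is minimized. Deng, Li and Rabani gave a randomized $O(\log n)$-approximation and asked for the right ratio when the outer norm is $\mc L_\infty$.

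We show that the answer is $\Theta(\sqrt{\log n})$. More generally, we give a randomized $O(\log^{1/q}n)$-approximation for every $q$-convex outer norm with $1\le q\le2$; the case $q=1$ is the earlier theorem. We also prove that a ratio of $c\sqrt{\log n}$ is NP-hard to achieve for every outer norm, where $c>0$ is an absolute constant. So the optimal ratio for the outer norm $\mc L_q$ is $\Theta(\log^{\max\{1/2,1/q\}}n)$ throughout $1\le q\le\infty$. For arbitrary norms, we give a deterministic $(1+\epsilon)\ln n$-approximation, whose leading constant is optimal. The main algorithmic tool is a constructive local lemma that needs no degree bound.
\end{abstract}

\section{Introduction}

An instance of \emph{generalized load-balancing} (\glb) consists of a set $\mc M$ of $m$ machines, a set $\mc J$ of $n$ jobs, and a size $p_{ij}>0$ for each job $j$ on each machine $i$. Machine $i$ has a symmetric monotone norm\footnote{A norm is symmetric if permuting coordinates does not change it, and monotone if $0\le u\le v$ implies that the norm of $u$ is at most that of $v$.} $\psi_i$ on $\R^n$, its \emph{inner norm}. A set $J$ of jobs puts load $\psi_i(J):=\psi_i\big((p_{ij}\one[j\in J])_{j\in\mc J}\big)$ on it. The instance also has a symmetric monotone \emph{outer norm} $\phi$ on $\R^m$. We seek an assignment $\sigma:\mc J\to\mc M$ minimizing $\phi(\load(\sigma))$, where $\load_i(\sigma)=\psi_i(\sigma^{-1}(i))$.

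When all inner norms are $\mc L_1$, constant ratios are known: $2$ for $\phi=\mc L_\infty$ \cite{LST}, and $2+\epsilon$ for general $\phi$ \cite{IS}, following \cite{CS}. Deng, Li and Rabani \cite{DLR} introduced the general problem. Their main theorem is a randomized $O(\log n)$-approximation with a large, unoptimized constant. They observed that the case $\psi_i=\mc L_\infty$, $\phi=\mc L_1$ contains set cover, so a ratio of $(1-\epsilon)\ln n$ is NP-hard by \cite{DS}.

That lower bound depends on the outer norm, and \cite{DLR} left open the makespan objective $\phi=\mc L_\infty$. For this case, Ayyadevara, Bansal and Prabhu \cite{ABP} showed that the configuration LP has integrality gap $\Omega(\sqrt{\log n})$. They also proved hardness $\Omega(\log^\delta n)$ for a small constant $\delta>0$, assuming $\mathrm{NP}\not\subseteq\mathrm{ZTIME}(n^{O(\log\log n)})$. To our knowledge, $O(\log n)$ has remained the best upper bound, both in general and for makespan.

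\subsection{Our Contributions}

The norm $\phi$ is \emph{$q$-convex} if $u\mapsto\phi(|u|^{1/q})^q$ is a norm, where powers of vectors are taken entrywise. Every symmetric monotone norm is $1$-convex, and $\mc L_r$ is $q$-convex for $q\le r\le\infty$. Our main result strengthens the main theorem of \cite{DLR}, which is its case $q=1$.

\begin{theorem}\label{thm:main}
For every $q\in[1,2]$, \glb{} with a $q$-convex outer norm has a randomized polynomial time algorithm that finds an $O(\log^{1/q}n)$-approximate solution with high probability. In particular, the ratio is $O(\sqrt{\log n})$ for $\phi=\mc L_\infty$.
\end{theorem}

For unrestricted outer norms, we remove the randomness and reach the set cover threshold.

\begin{theorem}\label{thm:det}
For every fixed $\epsilon>0$, \glb{} with $n\ge3$ jobs has a deterministic polynomial time $(1+\epsilon)\ln n$-approximation.
\end{theorem}

No assumption on the outer norm can bring the ratio below the order $\sqrt{\log n}$.

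\begin{theorem}\label{thm:hard}
There is a constant $c>0$ with the following property. For any choice of outer norms, one in each dimension $m$, it is NP-hard to approximate \glb{} within $c\sqrt{\log n}$. This holds even if all machines have the same inner norm.
\end{theorem}

Under the outer norm $\mc L_q$, the set cover instances of \cite{DLR} give a cover with $k$ sets the objective $k^{1/q}$. Hence a ratio of $((1-\epsilon)\ln n)^{1/q}$ is NP-hard, and we obtain the whole range of $q$. Figure~\ref{fig:table} compares the bounds.

\begin{corollary}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, for every $q\in[1,\infty]$ the best ratio achievable in randomized polynomial time for \glb{} with $\phi=\mc L_q$ is $\Theta(\log^{\max\{1/2,1/q\}}n)$.
\end{corollary}

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Outer norm}&\textbf{Earlier hardness}&\textbf{Earlier ratio}&\textbf{This paper}\\
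\hline\hline
arbitrary&$(1-\epsilon)\ln n$ \cite{DLR}&$O(\log n)$ \cite{DLR}&$(1+\epsilon)\ln n$, deterministic\\
\hline
$\mc L_q$, $1<q\le2$&$\Omega(\log^{1/q}n)$, set cover&$O(\log n)$ \cite{DLR}&$\Theta(\log^{1/q}n)$\\
\hline
$\mc L_q$, $2<q<\infty$&$\Omega(\log^{1/q}n)$, set cover&$O(\log n)$ \cite{DLR}&$\Theta(\sqrt{\log n})$\\
\hline
$\mc L_\infty$&$\Omega(\log^\delta n)$ \cite{ABP}&$O(\log n)$ \cite{DLR}&$\Theta(\sqrt{\log n})$\\
\hline
\end{tabular}
\caption{Approximability of \glb{} with arbitrary symmetric monotone inner norms.}
\label{fig:table}
\end{figure}

\paragraph{Overview of the algorithm for Theorem \ref{thm:main}.}
If each machine samples $T$ configurations from an LP solution, a job is missed with probability about $2^{-T}$. Suppose the missed jobs can be placed so that each configuration receives only a $2^{-\Omega(T)}$ fraction of its $k$ largest jobs, for every $k$. Symmetry of the inner norm then implies that these jobs cost only as much as $O(\log n/T)$ configurations. This suggests taking $T=\sqrt{\log n}$.

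The difficulty is that jobs are missed in a correlated way, and $2^{-T}$ is far too large for a union bound. We first modify the LP solution so that each job uses only $O(\log^2n)$ machines. A machine may still share jobs with all other machines, so the usual local lemma does not apply. We prove a version that allows bad events to occur, but charges each of them to one of its variables so that no variable is overcharged. This settles $\phi=\mc L_\infty$. For a $q$-convex norm, we use that assignment as a backup and sample again, at rates that depend on the load.

\paragraph{Overview of the reduction for Theorem \ref{thm:hard}.}
Following \cite{ABP}, we place $\Theta(L)$ copies of a set cover instance at different scales of a single inner norm. To get a gap of $\Omega(L)$ with $2^{O(L^2)}$ jobs, we need an instance of size $2^{O(L^2)}$ with two properties. In the satisfiable case, an $O(1/L)$ fraction of the sets covers everything. Otherwise, every small constant fraction of the sets misses a $2^{-O(L)}$ fraction of the elements. We build it by composing two tests. The first uses hashing to defeat lists of $L$ values over an alphabet of size only $L^{4/3}$. The second encodes a value by sets of density $1/(2L)$.

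\subsection{Related Work}

Online versions of load balancing with norm objectives are studied in \cite{KMS}, and packing problems with a norm budget in \cite{AIS}. The local lemma was used to round configuration LPs for the Santa Claus problem in \cite{Feige,HSS}.

Our local lemma is proved by a backtracking algorithm in the style of \cite{MT,GKM,AISin}. Choosing at random which variables to resample is an idea of Harris and Srinivasan \cite{HS}. The closest statement we know concerns defective hypergraph coloring \cite{GISW}, where the number of monochromatic edges at a vertex is bounded in terms of the maximum degree. We need a bound in terms of each variable's own degree.

In the reduction, the multi-scale norm and the cyclic arrangement of machines are taken from \cite{ABP}. Separating short lists by random sets is familiar from set cover reductions \cite{LY} and sparse set disjointness \cite{HW}. Our encoding is a variant of the biased long code used for hypergraph vertex cover \cite{DGKR}.

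\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:glb} proves Theorems~\ref{thm:main} and~\ref{thm:det}, apart from a core rounding lemma that is proved in Section~\ref{sec:core}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

Norms are given by value oracles. By rescaling sizes, we assume that each $\psi_i$ equals $1$ on the standard basis vectors. Let $\opt$ be the optimal objective and $\Lambda=\log_2n$. We assume that $n$ exceeds a suitable constant, since otherwise all $m^n$ assignments can be tried. For $u\ge0$, let $\Top_k(u)$ be the sum of the $k$ largest entries of $u$. Write $a^+=\max\{a,0\}$.

\begin{claim}[see \cite{IS}]\label{cl:top}
For $u\ge0$ and $\rho\ge0$ we have $\Top_k(u)\le k\rho+\sum_i(u_i-\rho)^+$, with equality when $\rho$ is the $k$-th largest entry of $u$.
\end{claim}

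\begin{lemma}[\cite{GM}]\label{lem:major}
Let $u,v\ge0$. If $\Top_k(u)\le\alpha\Top_k(v)$ for all $k$, then $\psi(u)\le\alpha\psi(v)$ for every symmetric monotone norm $\psi$.
\end{lemma}

\begin{lemma}[Chernoff bound, see \cite{MU}]\label{lem:chernoff}
If $X$ is a sum of independent Bernoulli variables and $\nu\ge6\E X$, then $\Pr[X\ge\nu]\le2^{-\nu}$.
\end{lemma}

The next lemma restates the guessing technique of \cite{CS,IS}. Appendix~\ref{app:net} gives a proof.

\begin{lemma}\label{lem:net}
Fix $\epsilon\in(0,1]$. Given $d\le n$ and $s>0$, one can list in polynomial time a family of non-increasing positive vectors in $\R^d$, each with $O(\log n)$ distinct entries, with the following property. For every non-increasing $u\ge0$ with $s\le u_1\le ns$, some listed $v\ge u$ satisfies $\psi(v)\le(1+\epsilon)\psi(u)$ for all symmetric monotone norms $\psi$.
\end{lemma}

\section{The Generalized Load Balancing Problem}\label{sec:glb}

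\subsection{The Configuration LP}

Both algorithms start from a fractional solution of the following kind. It is close to the one in \cite{DLR}, but we obtain it from an LP of polynomial size.

\begin{lemma}\label{lem:lp}
Fix $\epsilon\in(0,1]$. In deterministic polynomial time one can compute a non-increasing vector $\varrho\in\R^m_{\ge0}$ and, for each machine $i$, the explicit distribution of a random pair $(J_i,b_i)$, consisting of a job set and a budget. Let $\mc B$ be the set of positive entries of $\varrho$, and let $N_b$ be the multiplicity of $b$ in $\varrho$. Then:
\begin{enumerate}[label=(\roman*),nosep]
\item $\phi(\varrho)\le(1+\epsilon)\opt$ and $|\mc B|=O(\log n)$;
\item always $b_i\in\mc B\cup\{0\}$ and $\psi_i(J_i)\le(1+\epsilon)b_i$;
\item $\sum_i\Pr[b_i=b]\le N_b$ for each $b\in\mc B$;
\item $\sum_i\Pr[j\in J_i]=1$ for each job $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
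The largest load in an optimal solution lies in $[p_{ij},np_{ij}]$ for some $i,j$. As candidates for $\varrho$, take the lists of Lemma~\ref{lem:net} for $d=\min\{m,n\}$ and all $s\in\{p_{ij}\}$, padded with zeros. Let $\mc V$ be the union of the lists for $d=n$ and all $s\in\{p_{ij}\}$.

Fix a candidate. We use a variable $x_{ibv}\ge0$ for each machine $i$, $b\in\mc B$ and $v\in\mc V$ with $\psi_i(v)\le(1+\epsilon)b$. For each of these, we use a variable $y_{ibvjk}\ge0$ for each job $j$ and position $k\in[n]$ with $p_{ij}\le v_k$. The constraints, for all values of the free indices, are
\[
\sum_{b,v}x_{ibv}\le1,\quad \sum_{i,v}x_{ibv}\le N_b,\quad
\sum_jy_{ibvjk}\le x_{ibv},\quad \sum_ky_{ibvjk}\le x_{ibv},\quad
\sum_{i,b,v,k}y_{ibvjk}=1.
\]
Some candidate dominates the sorted optimal load vector and satisfies (i). Its LP is feasible: give the machine with the $k$-th largest positive load the budget $\varrho_k$, and the vector $v$ that Lemma~\ref{lem:net} provides for its sorted job sizes. We keep a feasible candidate minimizing $\phi(\varrho)$.

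When $x_{ibv}>0$, the numbers $y_{ibvjk}/x_{ibv}$ form a fractional bipartite matching between jobs and positions. Decompose it into a convex combination of polynomially many matchings. Machine $i$ picks $(b,v)$ with probability $x_{ibv}$, draws a matching from this combination, and sets $b_i=b$ and $J_i$ equal to the set of matched jobs. With the remaining probability, $(J_i,b_i)=(\emptyset,0)$. Since $\psi_i(J_i)\le\psi_i(v)$, properties (ii)--(iv) hold.
\end{proof}

\subsection{Rounding for Arbitrary Outer Norms}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Assume $\epsilon\le1$ and apply Lemma~\ref{lem:lp}. Let $T=\lceil\ln n\rceil+1$, and take independent copies $(J_{it},b_{it})$ of $(J_i,b_i)$ for all $i$ and $t\in[T]$. For $\rho\in\mc B\cup\{0\}$ put
\[
S_\rho=\sum_{i,t}(b_{it}-\rho)^+,\qquad \mu_\rho=\sum_k(\varrho_k-\rho)^+ .
\]
By (iii), $\E S_\rho\le T\mu_\rho$. The summands of $S_\rho$ are independent and lie in $[0,\varrho_1]$. Since $e^{\epsilon x}\le1+\epsilon(1+\epsilon)x$ on $[0,1]$, we get $\E\exp(\epsilon S_\rho/\varrho_1)\le\exp(\epsilon(1+\epsilon)T\mu_\rho/\varrho_1)$. Let $K=|\mc B|+1$ and
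\[
\Psi=\Big|\mc J\setminus\bigcup_{i,t}J_{it}\Big|+\frac1{2K}\sum_\rho\exp\Big(\frac{\epsilon\,(S_\rho-(1+\epsilon)T\mu_\rho)}{\varrho_1}\Big).
\]
Using (iv), $\E\Psi\le ne^{-T}+1/2<1$. The function $\Psi$ is a sum of $n+K$ terms, each a product over the pairs $(i,t)$. Its conditional expectations are therefore computable in polynomial time. Fixing the samples one by one, we deterministically find an outcome with $\Psi<1$.

In this outcome every job is covered, and $S_\rho\le(1+\epsilon)T\mu_\rho+\varrho_1\ln(2K)/\epsilon$ for all $\rho$. Assign each job to a machine that covers it. The load of $i$ is at most $(1+\epsilon)w_i$, where $w_i=\sum_tb_{it}$. For any $k$, Claim~\ref{cl:top} with $\rho=\varrho_k$ gives
\[
\Top_k(w)\le kT\rho+\sum_i(w_i-T\rho)^+\le kT\rho+S_\rho\le\Big((1+\epsilon)T+\frac{\ln(2K)}\epsilon\Big)\Top_k(\varrho).
\]
By Lemma~\ref{lem:major} and (i), the ratio is at most $(1+\epsilon)^3\ln n+O_\epsilon(\log\log n)$. Rescaling $\epsilon$ proves the theorem.
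\end{proof}

\subsection{Rounding for $q$-Convex Outer Norms}

We need two lemmas. The first is where the symmetry of the inner norms saves a factor of $\sqrt{\log n}$. On each machine, order the jobs by non-increasing size, breaking ties in a fixed way. The \emph{rank} of a job in a set is its position in that set. A subset $S'\subseteq S$ is \emph{$\theta$-thin} in $S$ if, for every $r$, the $r$-th job of $S'$ has rank at least $\theta r$ in $S$.

\begin{lemma}\label{lem:thin}
Fix a machine $i$ and at most $P$ disjoint job sets $S_t$. Suppose $S'_t$ is $P2^{T_t}$-thin in $S_t$, where $T_t$ is a positive integer. In polynomial time one can partition $\bigcup_tS'_t$ into sets $U_1,U_2,\dots$ and find indices $t_1,t_2,\dots$ such that
\[
\psi_i(U_s)\le\psi_i(S_{t_s})\ \text{ for all }s,\qquad \sum_sT_{t_s}\le\Lambda .
\]
\end{lemma}

\begin{proof}
In step $s$, take the largest remaining job. Say it is the $r_s$-th job of the original set $S'_{t_s}$, and put $R_s=r_s2^{T_{t_s}}$. Let $U_s$ consist of all remaining jobs that are among the first $R_s$ jobs of some original set $S'_t$, and remove them.

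We have $|U_s|\le PR_s$, and no job of $U_s$ is larger than the chosen one. By thinness, $S_{t_s}$ contains at least $PR_s$ jobs that are at least as large as the chosen one. Symmetry and monotonicity give $\psi_i(U_s)\le\psi_i(S_{t_s})$. Also $R_s\le n$ and $r_{s+1}>R_s$, so $\prod_s2^{T_{t_s}}\le n$.
\end{proof}

The second is the core lemma, proved in Section~\ref{sec:core}. By itself it shows that the integrality gap found in \cite{ABP} is tight.

\begin{lemma}\label{lem:core}
Suppose each machine $i$ has a fixed budget $b_i>0$ and an explicitly given random set $J_i$ that always satisfies $\psi_i(J_i)\le b_i$. Let $\mc J'$ be a set of jobs with $\sum_i\Pr[j\in J_i]\ge1/4$ for all $j\in\mc J'$. In expected polynomial time one can partition $\mc J'$ into sets and distribute them so that each machine $i$ gets at most $17\lceil\sqrt\Lambda\rceil$ sets, each of load at most $8b_i$.
\end{lemma}

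\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lem:lp} with $\epsilon=1$. Replace every positive budget $b$, also in $\varrho$, by the least power of two that is at least $2b$. Now $\psi_i(J_i)\le b_i$ and $\phi(\varrho)\le8\opt$, while (iii) and (iv) still hold. For a \emph{pair} $(i,b)\in\mc M\times\mc B$ let
\[
\alpha_{ib}=\Pr[b_i=b],\qquad y_{ibj}=\Pr[b_i=b,\ j\in J_i].
\]
We ignore pairs with $\alpha_{ib}=0$. A \emph{draw} from $(i,b)$ is a sample of $J_i$ conditioned on $b_i=b$. We call $y_{ibj}$ the \emph{mass} of $j$ on the pair. Each job has total mass $1$. Finally, put $\theta_i=(\Lambda\,\E b_i^q)^{1/q}$.

\paragraph{Two consequences of convexity.}
The norm $\phi_q(u)=\phi(|u|^{1/q})^q$ is symmetric and monotone. By Claim~\ref{cl:top}, Jensen's inequality and (iii),
\[
\Top_k\big((\E b_i^q)_i\big)\le k\varrho_k^q+\sum_i\E(b_i^q-\varrho_k^q)^+\le\Top_k(\varrho^q)
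\]
for every $k$. Lemma~\ref{lem:major} applied to $\phi_q$ gives
\begin{equation}\label{eq:theta}
\phi(\theta)\le\Lambda^{1/q}\phi(\varrho).
\end{equation}

Next, consider a collection of pairs with at most $tN_b$ pairs of each budget $b$. Suppose each pair $(i,b)$ in it places jobs of load at most $\gamma b$ on $i$. Let $u_i$ be the largest budget of machine $i$ in the collection, or zero if there is none. Budgets are powers of two, so $i$ receives load at most $2\gamma u_i$. The vector $u^q$ is a sum of $\lceil t\rceil$ vectors, each dominated by a permutation of $\varrho^q$. So the resulting load vector has outer norm at most
\begin{equation}\label{eq:few}
2\gamma\lceil t\rceil^{1/q}\phi(\varrho).
\end{equation}

\paragraph{The rare pairs.}
A pair is \emph{rare} if $\alpha_{ib}\le1/\Lambda$, and \emph{frequent} otherwise. Each rare pair runs four independent trials, and makes a draw in each trial with probability $\Lambda\alpha_{ib}$. A job with mass at least $1/2$ on rare pairs is missed with probability at most $e^{-2\Lambda}\le n^{-2}$. By (iii) and Lemma~\ref{lem:chernoff}, with probability $1-o(1)$, at most $24\Lambda N_b$ pairs of each budget $b$ make a draw. By \eqref{eq:few} with $\gamma=4$, these draws cost $O(\Lambda^{1/q})\phi(\varrho)$.

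\paragraph{The backup assignment.}
Let $\mc J'$ be the set of jobs with mass more than $1/2$ on frequent pairs. There are at most $\Lambda N_b$ frequent pairs of budget $b$. Each has $b\le\theta_i$, because $\alpha_{ib}b^q\le\E b_i^q$. Give a frequent pair the \emph{rate}
\[
T_{ib}=\big\lceil\max\{\sqrt\Lambda,\ \Lambda b/\theta_i\}\big\rceil .
\]
For $j\in\mc J'$, let $\tau_j$ be the least integer such that $j$ has mass at least $1/4$ on frequent pairs of rate at most $\tau_j$. Then $j$ also has mass at least $1/4$ on frequent pairs of rate at least $\tau_j$.

Treat each frequent pair $(i,b)$ as a separate copy of machine $i$ with budget $b$. Its random set is a draw restricted to $\{j\in\mc J':\tau_j\ge T_{ib}\}$. Lemma~\ref{lem:core} applies and partitions $\mc J'$ into \emph{backup sets}. Pair $(i,b)$ gets at most $17\lceil\sqrt\Lambda\rceil$ of them, each of load at most $8b$, and all their jobs have $\tau_j\ge T_{ib}$. An original machine has at most $P=17\lceil\sqrt\Lambda\rceil|\mc B|$ backup sets.

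\paragraph{The frequent pairs.}
Each frequent pair now makes $\lceil8\alpha_{ib}T_{ib}\rceil$ independent draws. Since $T_{ib}\le2\sqrt\Lambda+\Lambda b/\theta_i$, their total load on machine $i$ is at most
\begin{equation}\label{eq:draws}
\sum_bb+16\sqrt\Lambda\sum_b\alpha_{ib}b+\frac{8\Lambda}{\theta_i}\sum_b\alpha_{ib}b^2\le2\theta_i+16\theta_i+8\theta_i,
\end{equation}
where the sums range over its frequent pairs. Here we used $b\le\theta_i$ for the first sum, $\E b_i\le\Lambda^{-1/q}\theta_i\le\theta_i/\sqrt\Lambda$ for the second, and $b^2\le b^q\theta_i^{2-q}$ for the third.

A job of $\mc J'$ \emph{survives} if none of these draws contains it. Surviving jobs follow the backup assignment. A job $j$ in a backup set of $(i,b)$ survives with probability at most
\[
\exp\Big(-8\sum_{(i',b')\text{ frequent}}T_{i'b'}\,y_{i'b'j}\Big)\le e^{-2\tau_j}\le4^{-T_{ib}}.
\]

\paragraph{The surviving jobs.}
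Call $(i,b)$ \emph{good} if the survivors are $P2^{T_{ib}}$-thin in each of its backup sets, and \emph{bad} otherwise. If thinness fails in a set, then for some power of two $k<2n$, more than $k/(2P2^{T_{ib}})$ of its first $k$ jobs survive. By Markov's inequality, this has probability at most $2P2^{-T_{ib}}$ for each $k$. Thus a pair is bad with probability at most $\Lambda^{O(1)}2^{-\sqrt\Lambda}$.

Apply Markov's inequality again, and a union bound over $\mc B$. With probability $1-o(1)$, there are at most $N_b$ bad pairs of each budget $b$. By \eqref{eq:few} with $t=1$, all backup sets of bad pairs together cost $O(\sqrt\Lambda)\phi(\varrho)$.

On each machine $i$, apply Lemma~\ref{lem:thin} to the backup sets of its good pairs. A set of pair $(i,b)$ has load at most $8b\le8\theta_iT_{ib}/\Lambda$. So the survivors of these sets have total load at most $8\theta_i$.

\paragraph{Putting it together.}
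With probability $1-o(1)$, every job is assigned and all the bounds above hold. The triangle inequality, \eqref{eq:theta} and \eqref{eq:draws} bound the objective by
\[
O(\Lambda^{1/q})\phi(\varrho)+O(\sqrt\Lambda)\phi(\varrho)+34\phi(\theta)=O(\Lambda^{1/q})\,\opt .
\]
To get a worst-case time bound and a high success probability, abort runs that take too long, repeat, and keep the best assignment.
\end{proof}

\section{The Core Rounding Lemma}\label{sec:core}

We use the following local lemma. It places no bound on how many events depend on one variable.

\begin{theorem}\label{thm:lll}
Let $X_1,\dots,X_m$ be independent random variables with finite ranges. Suppose each event $A_j$ has probability at most $p>0$ and is determined by a nonempty set $\vbl(j)\subseteq[m]$ of at most $K$ variables. For each $i$, let $\{j:i\in\vbl(j)\}$ be partitioned into at most $g$ groups, and put $\delta=2eKgp$.

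Then one can give values to the variables, and charge each occurring event $A_j$ to a variable in $\vbl(j)$, so that every variable is charged at most $\delta|G|$ events from each of its groups $G$. The algorithm takes $O(m+K)$ steps in expectation. Each step samples one variable and evaluates the events that depend on it.
\end{theorem}

We first derive Lemma~\ref{lem:core}, and then prove Theorem~\ref{thm:lll}.

\subsection{Proof of Lemma \ref{lem:core}}

Discard the jobs outside $\mc J'$, and scale each machine so that $b_i=1$. Every job that can appear in $J_i$ then has $p_{ij}\le1$. Round $\max\{p_{ij},1/n\}$ up to a power of two. This splits these jobs into at most $\Lambda+1$ \emph{classes} of equal rounded size. A rounded size is at most $2p_{ij}+2/n$, so $J_i$ always has load at most $4$ under the rounded sizes.

\paragraph{Reducing the number of machines per job.}
Fix a machine $i$. A set \emph{has type} $\tau=(l,r)$ if its number of jobs of class $l$ lies in $(2^{r-1},2^r]$, where $0\le r\le\lceil\Lambda\rceil$. Thus a set has one type for each class that it meets. Let $M$ be the least multiple of $4$ exceeding $(\Lambda+1)(\Lambda+2)$, so there are fewer than $M$ types. Let $\pi_\tau$ be the probability that $J_i$ has type $\tau$.

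By Carath\'eodory's theorem, we can compute a distribution on at most $M$ sets from the support of $J_i$ that has the same probabilities $\pi_\tau$. Replace each set of probability $x$ by $\lceil Mx\rceil$ copies, and add empty sets to reach exactly $2M$ \emph{templates}. The number $n_\tau$ of templates of type $\tau$ is at least $M\pi_\tau$.

For each template and each of its types $\tau=(l,r)$, create a bin of capacity $2^r$. Each job $j$ of class $l$ sends to this bin the amount
\[
\frac{M}{n_\tau}\Pr[j\in J_i\text{ and }J_i\text{ has type }\tau]\le1 .
\]
The bin receives at most $M\pi_\tau2^r/n_\tau\le2^r$. Over all machines, job $j$ sends $M\sum_i\Pr[j\in J_i]\ge M/4$. By integrality of flows, we can put each job into exactly $M/4$ distinct bins of its class, respecting the capacities.

Merge the bins of each template. This gives sets $J_{i1},\dots,J_{i,2M}$ for each machine, and every job lies in exactly $M/4$ of the sets overall. In each class, $J_{it}$ has at most twice as many jobs as its template. So $J_{it}$ splits into two parts that are dominated by the template class by class, and $\psi_i(J_{it})\le8$.

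\paragraph{Applying the local lemma.}
Let $T=\lceil\sqrt\Lambda\rceil$. The variable $X_i$ consists of $16T$ independent uniform choices among the $2M$ sets of machine $i$. Let $A_j$ be the event that no chosen set contains $j$. It is determined by the at most $K=M/4$ machines that have $j$ in one of their sets, and
\[
\Pr[A_j]\le\exp\Big(-16T\cdot\frac{M/4}{2M}\Big)=e^{-2T}.
\]
Let $S_{it}=J_{it}\setminus\bigcup_{t'<t}J_{it'}$. For each $t$ and integer $z\ge0$, the jobs whose rank in $S_{it}$ lies in $[2^z,2^{z+1})$ form one group of $i$. There are at most $2M(\Lambda+1)$ groups. Theorem~\ref{thm:lll} applies with $\delta=\Lambda^{O(1)}e^{-2T}$, which is at most $2^{-T}/(4M)$ for large $n$.

Put each covered job in one chosen set that contains it. Send each uncovered job to the machine to which it is charged, and let $S'_{it}$ be the set of jobs of $S_{it}$ sent to $i$ in this way. If the $r$-th job of $S'_{it}$ has rank $k$ in $S_{it}$, the groups up to and including its own hold fewer than $2k$ jobs. Hence $r\le2\delta k$, and $S'_{it}$ is $2M2^T$-thin in $S_{it}$.

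Lemma~\ref{lem:thin} with $P=2M$ partitions these jobs into at most $\Lambda/T\le T$ sets of load at most $8$. Together with the $16T$ chosen sets, this proves the lemma.\qed

\subsection{A Local Lemma without a Degree Bound}

\begin{proof}[Proof of Theorem \ref{thm:lll}]
The algorithm keeps values for a set $W$ of variables, initially empty. An event $A_j$ is \emph{visible} if $\vbl(j)\subseteq W$ and it occurs. While $W\ne[m]$, perform the following step.
\begin{enumerate}[label=(\arabic*),nosep]
\item Sample $X_i$ for the least $i\notin W$, and add $i$ to $W$.
\item If some group $G$ of $i$ has more than $\delta|G|$ visible events, take the first such group. Choose one of its visible events $A_j$ uniformly at random, and remove $\vbl(j)$ from $W$. We call this a \emph{backtrack on $j$}.
\end{enumerate}
At the end, charge each occurring event to its most recently sampled variable. All events charged to $i$ were visible when $i$ was last sampled. That step did not backtrack, so the charges satisfy the required bounds.

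It remains to bound the number of steps. The \emph{record} of $t$ steps states, for each step, whether it backtracked and on which event. A record determines the set $W$ and the sampled variable at every step, and hence the group $G$ of every backtrack. Define its \emph{weight} as the product of $p/(\delta|G|)$ over its backtracks. Let $\mu$ denote the product distribution on any subset of the variables. We claim that for each record $r$ and each assignment $\xi$ to its final set $W$,
\begin{equation}\label{eq:record}
\Pr[\text{the first $t$ steps have record $r$ and end with values $\xi$}]\le\operatorname{weight}(r)\,\mu(\xi).
\end{equation}
We use induction on $t$, the case $t=0$ being trivial. A step without a backtrack multiplies the bound by the probability of the new value, as required. Suppose the last step backtracks on $j$, and let $r'$ be the earlier part of the record. Just before the removal, the values are $(\xi,\zeta)$ for an assignment $\zeta$ to $\vbl(j)$ under which $A_j$ occurs. For each $\zeta$, this has probability at most $\operatorname{weight}(r')\mu(\xi)\mu(\zeta)$. The event $A_j$ is then chosen with probability at most $1/(\delta|G|)$. Since $\sum_\zeta\mu(\zeta)\le p$, we obtain \eqref{eq:record}.

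Summing over $\xi$, each record has probability at most its weight. At any step, the weight factors of all possible backtracks add up to at most $gp/\delta=1/(2eK)$. A record of $t$ steps with $b(r)$ backtracks satisfies $t-Kb(r)\le m$. Therefore
\begin{align*}
\Pr[\text{at least $t$ steps}]&\le\sum_r\operatorname{weight}(r)\,e^{b(r)-(t-m)/K}\\
&\le\Big(1+\frac1{2K}\Big)^te^{-(t-m)/K}\le e^{(m-t/2)/K}.
\end{align*}
The expected number of steps is thus $O(m+K)$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We reduce from constant-query PCPs with polynomially related alphabet size and soundness \cite{RS,DFKRS}. These exist for all soundness errors $\delta\ge2^{-(\log N)^{1-\epsilon}}$; see also \cite[Section 1]{DHK}. We need only the following range.

\begin{theorem}[\cite{RS,DFKRS}]\label{thm:pcp}
There is an integer $D$ such that the following holds for $1/\log N\le\delta\le1/2$. A SAT instance of size $N$ can be transformed in polynomial time into a multiset $E$ of constraints on variables $V$ over an alphabet $\Sigma$, with $|\Sigma|\le\delta^{-D}$. Each constraint involves $D$ distinct variables. If the instance is satisfiable, some assignment satisfies all constraints. Otherwise, no assignment satisfies more than a $\delta$ fraction of them.
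\end{theorem}

For a power of two $\kappa$, set
\[
\delta=\kappa^{-(3D+2)},\qquad B=\kappa^{2+D^2(3D+2)},\qquad L=B^3 .
\]
Choose the least $\kappa$ with $L^2\ge\log_2N$. Then $L=\Theta(\sqrt{\log N})$, so $2^{O(L^2)}$ is polynomial in $N$. We assume that $N$, and hence $\kappa$, is large. In particular $\delta\ge1/L\ge1/\log N$. Define
\[
\Omega=[B]\times\{0,\dots,L-1\}\subseteq[B]\times\Z_{2L},\qquad \mc Z=\Z_{2L}^B .
\]
The elements of $\mc Z$ are \emph{words}. A word $z$ \emph{contains} $(c,r)\in\Omega$ if $z_c=r$. The reduction rests on two lemmas.

\begin{lemma}[outer test]\label{lem:outer}
For some constant $C$, one can construct in polynomial time a set $\mc W$ of \emph{views} and a multiset of \emph{tests}. A test is a sequence of pairs $(w,Y)$ with $w\in\mc W$ and $Y\subseteq\Omega$. All tests have the same length, at most $C$. Moreover:
\begin{enumerate}[label=(\alph*),nosep]
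\item Each view occurs in at most a $C/|\mc W|$ fraction of the tests.
\item In the satisfiable case, there is $x:\mc W\to\Omega$ such that every test has a pair with $x(w)\in Y$.
\item In the unsatisfiable case, give each view any set $\lst(w)\subseteq\Omega$ of size at most $L$, and mark any set of at most $|\mc W|/(4C)$ views. Then in at least a $2^{-O(L)}$ fraction of the tests, every pair has $w$ unmarked and $Y\cap\lst(w)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{lemma}[inner test]\label{lem:inner}
Given $Y\subseteq\Omega$, one can construct in time $2^{O(L^2)}$ a multiset of subsets of $\mc Z$, called the \emph{covers} of $Y$. Their number does not depend on $Y$. Moreover:
\begin{enumerate}[label=(\alph*),nosep]
\item In every cover of $Y$, each element of $Y$ is contained in some word.
\item For each $F\subseteq\mc Z$ of density at most $1/128$, there is a set $\lst(F)\subseteq\Omega$ of size at most $L$ with the following property. For every $Y$ disjoint from $\lst(F)$, at least a $2^{-O(L)}$ fraction of the covers of $Y$ are disjoint from $F$.
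\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:hard}}

\paragraph{The set system.}
A \emph{literal} is a pair $(w,z)\in\mc W\times\mc Z$. Let $m$ be the number of literals. For each test, and each way of choosing a cover of $Y$ for each of its pairs $(w,Y)$, form a \emph{clause}. It consists of the literals $(w,z)$ such that $z$ lies in the cover chosen for $(w,Y)$. Let $\mc C$ be the multiset of clauses. It has polynomial size.

In the satisfiable case, call $(w,z)$ \emph{true} if $z$ contains $x(w)$. Every clause has a true literal. For each $(w,z)$, exactly one of the literals $(w,z+l\one)$ with $0\le l<2L$ is true.

In the unsatisfiable case, let $F$ be a set of at most $\eta m$ literals, where $\eta=1/(512C)$. Mark the views $w$ for which $F_w=\{z:(w,z)\in F\}$ has density above $1/128$. At most $|\mc W|/(4C)$ views are marked. Give the other views the lists $\lst(F_w)$. The two lemmas show that at least a $2^{-O(L)}$ fraction of the clauses are disjoint from $F$.

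In both cases, each literal lies in at most a $C|\mc Z|/m$ fraction of the clauses, and $|\mc Z|\le2^{O(L)}$. Choose a large enough integer $\gamma=2^{O(L)}$, and repeat all clauses equally often so that $|\mc C|=2\gamma mk$ for an integer $k$. Then:
\begin{itemize}[nosep]
\item each literal lies in at most $\gamma|\mc C|/m=2\gamma^2k$ clauses;
\item in the unsatisfiable case, any set of at most $\eta m$ literals misses at least $|\mc C|/\gamma=2mk$ clauses.
\end{itemize}

\paragraph{The scheduling instance.}
This step follows \cite{ABP}. There is one machine for each $(w,z)$, and there are \emph{scales} $l=0,\dots,2L-1$. At scale $l$, machine $(w,z)$ \emph{represents} the literal $(w,z+l\one)$. Put $\beta=8\gamma^2$ and $k_l=k\beta^l$.

For each clause, create $\beta^l$ jobs of scale $l$. They have size $2^{-l}$ on the machines that represent a literal of the clause at scale $l$. On all other machines they have the \emph{forbidden} size $2Lmk$. Every machine has the inner norm
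\[
\psi(u)=\sum_{l=0}^{2L-1}\frac{2^l}{k_l}\Top_{k_l}(|u|).
\]
The number of jobs is $n=|\mc C|\,2^{O(L^2)}=N^{O(1)}$. Hence $L=\Omega(\sqrt{\log n})$.

\paragraph{Completeness.}
Send each job to a machine that represents a true literal of its clause at its scale. A machine then receives jobs of a single scale $l$, and at most $2\gamma^2k_l$ of them. Term $l'\le l$ of $\psi$ is at most $2^{l'-l}$. Term $l'>l$ is at most $2\gamma^2(2/\beta)^{l'-l}\le2^{l-l'}$. So all loads are at most $3$, and $\opt\le3\phi(\one)$.

\paragraph{Soundness.}
We claim that every assignment has total load at least $2\eta Lm$. If a forbidden size is used, term $0$ on that machine already gives this. Otherwise, call a machine \emph{heavy} at scale $l$ if it receives at least $k_l$ jobs of that scale. Term $l$ of its load is then at least $1$.

Suppose at most $\eta m$ machines are heavy at scale $l$. The literals they represent miss at least $2mk$ clauses. So the other machines receive at least $2mk_l$ jobs of scale $l$, although each receives fewer than $k_l$. This is impossible, and summing over the $2L$ scales proves the claim.

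Averaging the load vector over all permutations of the machines shows that its outer norm is at least $2\eta L\,\phi(\one)$. The gap is $2\eta L/3=\Omega(\sqrt{\log n})$.\qed

\subsection{The Outer Test}

\begin{proof}[Proof of Lemma \ref{lem:outer}]
Apply Theorem~\ref{thm:pcp}. We may assume that each position of a uniform constraint holds any given variable with probability at most $2D/|V|$. To arrange this, replace a variable with $t\ge1$ occurrences by $2^{\lceil\log_2t\rceil}$ copies. Replace each constraint by all its versions on copies, with multiplicities that keep the original constraints equally likely. Soundness is preserved, as one sees by reading each variable from a random copy.

In the unsatisfiable case, choosing a random value from each list gives the following fact.
\begin{quote}
$(*)$ Given sets $A_v\subseteq\Sigma$, at most a $\kappa^{3D}\delta=\kappa^{-2}$ fraction of the constraints both have $|A_v|\le\kappa^3$ for all their variables and can be satisfied by values from these sets.
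\end{quote}

\paragraph{The views.}
Let $H=\kappa^2L$, and define the constant $d$ by $L=\kappa^{d-1}$. Let $\mc H$ be a pairwise independent family of functions $\Omega\to[H]$ of size $L^{O(1)}$.

There is one \emph{variable view} of depth $0$, the root, which has a single possible value. Let $w$ be a variable view of depth $t<d$, and let $h\in\mc H$. We define the following views of depth $t+1$.
\begin{itemize}[nosep]
\item For $v\in V$, the variable view $(w,h,v)$ has the value set $[H]\times\Sigma$.
\item For $e\in E$, the \emph{constraint view} $(w,h,e)$ has as values the pairs $(s,\alpha)$, where $s\in[H]$ and $\alpha\in\Sigma^D$ satisfies $e$.
\end{itemize}
Since $H|\Sigma|^D\le BL$, we identify each value set with a subset of $\Omega$.

\paragraph{The tests.}
A random test is a tree of constant size, grown from the root. Each node that holds a variable view $w$ of depth less than $d$ makes $d$ independent \emph{probes}. A probe picks a uniform $h\in\mc H$ and a uniform constraint $e$, with variables $v_1,\dots,v_D$. It creates the children $(w,h,e)$ and $(w,h,v_1),\dots,(w,h,v_D)$. It also picks functions
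\[
\chi_0:[H]\to\{0,1\},\qquad\chi_1,\dots,\chi_D:[H]\times\Sigma\to\{0,1\},
\]
whose values together are $(D+2)L$-wise independent uniform bits. This takes $O(L\log L)$ random bits per probe, so there are polynomially many tests.

Each node has a \emph{demand} $\dem$, a subset of its value set. The demand of the root is its single value. The children of a probe have the demands
\begin{align*}
\dem(w,h,v_i)&=\{(s,a):\chi_i(s,a)=1\},\\
\dem(w,h,e)&=\{(s,\alpha):\chi_0(s)=1\text{ and }\chi_i(s,\alpha_i)=0\text{ for all }i\in[D]\}.
\end{align*}
A node with view $w$ contributes to the test the pair $(w,Y)$, where
\[
Y=\{x\in\dem:\chi_0(h(x))=0\text{ for every probe made by this node}\}.
\]

One adjustment makes the frequencies of views comparable. Classified by depth and kind, the views fall into $2d+1$ families. Replicate the views, equally often within each family, so that all families have the same polynomial size. Let $\mc W$ be the set of replicas. Each test first picks one uniform replica index per family and uses it throughout. A given node now holds a given replica with probability at most $(2d+1)(2D)^d/|\mc W|$. This proves (a) for a suitable constant $C$.

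\paragraph{Completeness.}
Let $f:V\to\Sigma$ satisfy all constraints. For all replicas, define
\[
x(w,h,v)=(h(x(w)),f(v)),\qquad x(w,h,e)=(h(x(w)),f|_e).
\]
The value of the root lies in its demand. Suppose a node has $x(w)\in\dem\setminus Y$. Then one of its probes has $\chi_0(h(x(w)))=1$, and so one child of that probe has its value in its demand. Leaves have $Y=\dem$, so by descending we reach a node with $x(w)\in Y$. This proves (b).

\paragraph{Robust values.}
For (c), fix the replica indices, and delete from each list the elements outside the value set of its view. We define sets $R(w)\subseteq\lst(w)$ for variable views, from the bottom up. At depth $d$, let $R(w)=\lst(w)$. At smaller depths, say that $s\in[H]$ is \emph{supported} by $(w,h,e)$ if some $\alpha$ satisfying $e$ has $(s,\alpha_i)\in R(w,h,v_i)$ for all $i$. Let
\[
R(w)=\Big\{x\in\lst(w):\Pr_{h,e}[h(x)\text{ is supported by }(w,h,e)]\ge1/\kappa\Big\}.
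\]

We claim that $R(\mathrm{root})=\emptyset$. Fix a variable view $w$ of depth less than $d$, and $x\in R(w)$. The probability that $h(x)=h(x')$ for another $x'\in\lst(w)$ is at most $L/H=\kappa^{-2}$. For each $h$, apply $(*)$ to the sets $A_v=\{a:(h(x),a)\in R(w,h,v)\}$. It follows that with probability at least $\kappa^{-1}-2\kappa^{-2}\ge1/(2\kappa)$, the value $x$ has no collision and some $|A_{v_i}|$ exceeds $\kappa^3$. Different values without collisions have different hashes, so
\[
\E_{h,e}\sum_{i=1}^D|R(w,h,v_i)|\ge\frac{\kappa^2}2|R(w)| .
\]
As $\kappa\ge2D$, some view $(w,h,v)$ has $|R(w,h,v)|\ge\kappa|R(w)|$. If $R(\mathrm{root})$ were nonempty, some list at depth $d$ would have at least $\kappa^d>L$ elements. This proves the claim.

\paragraph{Soundness.}
Call the tree of views \emph{good} if it has no marked view and the following holds at every internal node, with view $w$: for each $x\in\lst(w)\setminus R(w)$, some probe of the node leaves $h(x)$ unsupported. By (a), a marked view occurs with probability at most $1/4$. For any replica indices, the second condition fails at a given node with probability at most $L\kappa^{-d}=1/\kappa$. So the tree is good with probability at least $1/2$. This event does not involve the bits $\chi$.

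Fix a good tree. At each probe $(w,h,e)$ we prescribe the following bits.
\begin{enumerate}[label=(\arabic*),nosep]
\item For each $i\in[D]$, the function $\chi_i$ is $0$ on $R(w,h,v_i)$.
\item For each $x\in\lst(w)$ with $h(x)$ unsupported, $\chi_0(h(x))=1$.
\item Let $(s,\alpha)\in\lst(w,h,e)$. If $s$ is supported, then $\chi_0(s)=0$. Otherwise there is an $i$ with $(s,\alpha_i)\notin R(w,h,v_i)$, and for one such $i$ we prescribe $\chi_i(s,\alpha_i)=1$.
\end{enumerate}
These rules never conflict, and they fix at most $(D+2)L$ bits per probe. So they hold at all probes with probability at least $2^{-O(L)}$.

Suppose they hold. By (3), the demand of each constraint node avoids its list. By (1) and the claim, the demand of each variable node avoids $R(w)$. So if $x\in\lst(w)\cap\dem$ at a variable node, then $x\notin R(w)$ and the node is internal. Goodness and (2) then give $x\notin Y$. This proves (c).
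\end{proof}

\subsection{The Inner Test}

\begin{proof}[Proof of Lemma \ref{lem:inner}]
Given $Y$, the \emph{mask} $\bar z$ of a word $z$ has $\bar z_c=z_c$ if $(c,z_c)\in Y$, and $\bar z_c=*$ otherwise.

\paragraph{The covers.}
Pick a uniform word $z$. Place the elements of $[B]$ in uniformly random order on the leaves of a complete binary tree, and identify each node with the set $I\subseteq[B]$ below it. For each $t\in\Z_{2L}$, independently explore the tree from the root. At a leaf, stop. At any other node, stop with probability $1/2$, and otherwise explore both children. On stopping at $I$, add to the cover a uniformly random word among those whose mask agrees on $I$ with the mask of $z+t\one$.

For $(c,r)\in Y$, take $t$ with $z_c+t=r$. Its exploration stops at some $I\ni c$, and the word added there contains $(c,r)$. This proves (a).

The process has at most $S=2^{O(LB^2\log L)}\le2^{O(L^2)}$ outcomes, where $S$ is an integer independent of $Y$. List each outcome of probability $\pi$ exactly $\lceil\pi S\rceil$ times, and add repetitions to reach length $2S$. Every event keeps at least half its probability in this multiset. It therefore suffices to prove (b) for the random process.

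\paragraph{The list.}
Let $f$ be the indicator of $F$, and let $\mu=\E f\le1/128$. Put $f_c(r)=\E[f\mid z_c=r]-\mu$. These functions of different coordinates are orthogonal projections of $f$, so $\sum_c\E f_c^2\le\mu$. Define
\[
\lst(F)=\{(c,r)\in\Omega:|f_c(r)|>1/8\}.
\]
Its size is at most $64\cdot2L\mu\le L$.

Fix $Y$ disjoint from this list, and put $a_c=\E[f\mid\bar z_c]-\mu$. We always have $|a_c|\le1/8$. This is immediate when $\bar z_c\ne*$. The symbol $*$ has probability at least $1/2$, because $\Omega$ uses only half of $\Z_{2L}$. So in that case $a_c^2\le2\E f_c^2\le1/64$.

\paragraph{Few nodes are hot.}
Put $g_I=\E[f\mid\bar z_I]$, and call $I$ \emph{hot} for $z$ if $g_I>1/2$. Leaves are never hot. The coordinates of $\bar z$ are independent, so we may use the orthogonal (Efron--Stein) decomposition of $\E[f\mid\bar z]$; see \cite[Chapter 8]{OD}. It gives
\[
g_I=\mu+\sum_{c\in I}a_c+\rho_I,
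\]
where $\rho_I$ is the sum of the components indexed by subsets of $I$ of size at least two. The squared norms of all components sum to at most $1$.

Let $I$ be a node at depth $j$. Any two given coordinates both lie in $I$ with probability at most $4^{-j}$. Define the sums over ordered pairs of distinct elements of $I$
\[
P=\sum_{c\ne c'}a_ca_{c'},\qquad Q=\sum_{c\ne c'}a_c^2a_{c'}^2 .
\]
Averaging over $z$ and the random order, we have
\[
\E\rho_I^2\le4^{-j},\qquad\E Q\le4^{-j},\qquad\E P^2=2\E Q .
\]
If $I$ is hot, then $|\rho_I|>1/8$ or $\sum_{c\in I}a_c>1/4$. In the second case, squaring shows that $P>1/32$ or $A:=\sum_{c\in I}a_c^2>1/32$. The last inequality implies $Q\ge A(A-1/64)>2^{-11}$. By Markov's inequality,
\[
\Pr[I\text{ is hot}]\le(2^6+2^{11}+2^{11})\,4^{-j}\le2^{13}4^{-j}.
\]
There are $2^j$ nodes at depth $j$, so the expected number of hot nodes is at most $2^{14}$.

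\paragraph{Avoiding $F$.}
Fix $z$ and the order, and let $h_t$ be the number of nodes that are hot for $z+t\one$. The exploration that continues precisely at hot nodes visits at most $1+2h_t$ nodes. It therefore has probability at least $2^{-(1+2h_t)}$. It adds at most $1+2h_t$ words, and each independently avoids $F$ with probability at least $1/2$. Each word $z+t\one$ is uniform, so Jensen's inequality gives
\[
\Pr[\text{the cover avoids }F]\ge\E\,4^{-\sum_t(1+2h_t)}\ge4^{-2L(1+2^{15})}=2^{-O(L)}.\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}

We determined the approximability of \glb{} up to a factor $1+\epsilon$ for unrestricted norms, and up to a constant factor for every outer norm $\mc L_q$. Two questions remain. The algorithm of Theorem~\ref{thm:main} is randomized, and we do not know a deterministic $O(\sqrt{\log n})$-approximation for makespan. Also, the optimal ratio for any family of outer norms lies between $c\sqrt{\log n}$ and $(1+\epsilon)\ln n$, and it would be interesting to find the property of the family that determines it.

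\begin{thebibliography}{99}\small
\bibitem{AISin} D. Achlioptas, F. Iliopoulos, A. Sinclair. Beyond the Lov\'asz local lemma: point to set correlations and their algorithmic applications. FOCS 2019.
\bibitem{AIS} D. Alem\'an Espinosa, S. Ibrahimpur, C. Swamy. Approximation algorithms for norm-budgeted packing problems. arXiv:2607.12437, 2026.
\bibitem{ABP} N. Ayyadevara, N. Bansal, M. Prabhu. On minimizing generalized makespan on unrelated machines. APPROX 2023. arXiv:2307.13937.
\bibitem{CS} D. Chakrabarty, C. Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC 2019.
\bibitem{DLR} S. Deng, J. Li, Y. Rabani. Generalized unrelated machine scheduling problem. SODA 2023. arXiv:2202.06292.
\bibitem{DFKRS} I. Dinur, E. Fischer, G. Kindler, R. Raz, S. Safra. PCP characterizations of NP: toward a polynomially-small error-probability. \emph{Computational Complexity} 20, 2011.
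\bibitem{DGKR} I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J. Comput.} 34, 2005.
\bibitem{DHK} I. Dinur, P. Harsha, G. Kindler. Polynomially low error PCPs with polyloglog $n$ queries via modular composition. STOC 2015. arXiv:1505.06362.
\bibitem{DS} I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
\bibitem{Feige} U. Feige. On allocations that maximize fairness. SODA 2008.
\bibitem{GISW} A. Gir\~ao, F. Illingworth, A. Scott, D. R. Wood. Defective colouring of hypergraphs. arXiv:2207.10514, 2022.
\bibitem{GM} A. Goel, A. Meyerson. Simultaneous optimization via approximate majorization for concave profits or convex costs. \emph{Algorithmica} 44, 2006.
\bibitem{GKM} J. Grytczuk, J. Kozik, P. Micek. New approach to nonrepetitive sequences. \emph{Random Structures \& Algorithms} 42, 2013.
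\bibitem{HSS} B. Haeupler, B. Saha, A. Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM} 58, 2011.
\bibitem{HS} D. G. Harris, A. Srinivasan. The Moser--Tardos framework with partial resampling. FOCS 2013.
\bibitem{HW} J. H\aa stad, A. Wigderson. The randomized communication complexity of set disjointness. \emph{Theory of Computing} 3, 2007.
\bibitem{IS} S. Ibrahimpur, C. Swamy. Minimum-norm load balancing is (almost) as easy as minimizing makespan. ICALP 2021.
\bibitem{KMS} T. Kesselheim, M. Molinaro, S. Singla. Online and bandit algorithms beyond $\ell_p$ norms. SODA 2023.
\bibitem{LST} J. K. Lenstra, D. B. Shmoys, \'E. Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Programming} 46, 1990.
\bibitem{LY} C. Lund, M. Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM} 41, 1994.
\bibitem{MU} M. Mitzenmacher, E. Upfal. \emph{Probability and Computing}. Cambridge University Press, 2005.
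\bibitem{MT} R. A. Moser, G. Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM} 57, 2010.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RS} R. Raz, S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:net}}\label{app:net}

Let $\eta=\epsilon/5$. For $k\in[d]$, let $k^-$ be the largest number of the form $\lceil(1+\eta)^t\rceil$, with $t\ge0$ an integer, that does not exceed $k$. Then $k/(1+\eta)\le k^-\le k$.

List all non-increasing vectors $v$ such that $v_k=v_{k^-}$ for all $k$ and every entry is a power of $1+\eta$ in $[\eta s/n,(1+\eta)ns]$. Such a vector is described by a monotone sequence of length $O(\log n)$ over $O(\log n)$ values. So the list has polynomial size.

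Given $u$, let $v_k$ be $\max\{u_{k^-},\eta s/n\}$ rounded up to a power of $1+\eta$. Then $v$ is listed and $v\ge u$. Moreover,
\[
\sum_{i\le k}u_{i^-}\le\sum_{i\le k}u_{\lceil i/(1+\eta)\rceil}\le\int_0^ku_{\lceil x/(1+\eta)\rceil}\,dx\le(1+\eta)\Top_k(u).
\]
Since $k\eta s/n\le\eta u_1$, we get $\Top_k(v)\le(1+\eta)(1+2\eta)\Top_k(u)\le(1+\epsilon)\Top_k(u)$ for every $k$. Lemma~\ref{lem:major} completes the proof.\qed

\end{document}
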